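\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym,hyperref}
\begin{document}

\title{A short proof of the rigidity of braided tensor $C^*$--categories derived from compact matrix quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_\mu$ be the standard deformation of a compact simple Lie group, where $\mu>0$, or $\mu$ is any nonzero real number in type $A$. Pinzari and Roberts proved that for $|\mu|\neq1$ a braided tensor $^*$--functor defined on $\text{Rep}(G_\mu)$ is full, even when the target has only a weak half braided symmetry. We give a short direct proof. If the image of an irreducible $v$ contains the tensor unit, Schur's lemma forces the braiding of $v$ with itself to be unitary. But this braiding has an eigenvalue of modulus $|\mu|^{\pm(\lambda,\lambda)}$, where $\lambda$ is the highest weight of $v$, so $v$ is trivial. The argument also gives their general criterion for fullness, without assuming an embedding into the Hilbert spaces.
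\end{abstract}

\section{Introduction}

A tensor category can usually be enlarged by adding arrows between its objects, as when representations of a group are restricted to a subgroup. If a braiding is required to survive the enlargement, there may be no room to do so. For example, a braided tensor functor between braided fusion categories is fully faithful as soon as its source is non-degenerate. This is a result of Davydov, M\"uger, Nikshych and Ostrik, see Cor.\ 3.26 in \cite{DMNO}.

Pinzari and Roberts \cite{PR} found a rigidity of this kind for the compact quantum groups $G_\mu$ with $|\mu|\neq1$: braided tensor $^*$--functors $\rho:\text{Rep}(G_\mu)\to{\cal M}$ are full. They applied it to quantum subgroups and to Temperley--Lieb categories. Their hypothesis on ${\cal M}$ is very mild. Its braiding need only be natural in one variable, and only for arrows to and from the tensor unit. For such targets, non-degeneracy of the source does not imply fullness (see Sect.\ 6).

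The proof in \cite{PR}, the only one we know of, has three stages. First, the duality and induction theories of \cite{PR1, PR2} attach to $\rho$ an ergodic action of $G_\mu$ and a family of Hilbert bimodules. Next, the bimodule structure is used to show that the invariant $\kappa$ of \cite{LR} is a phase on the spectrum of that action. Finally, $\kappa$ is identified with the inverse of the ribbon twist and evaluated by the Casimir formula, with a Hecke algebra argument to cover negative $\mu$ and the other braidings in type $A$.

Our proof needs none of these tools. It rests on two observations about an irreducible object $v$. If $\rho(v)$ contains the tensor unit, then the braiding $\sigma(v,v)$ is unitary. This takes a few lines from the conjugate equations and Schur's lemma. On the other hand, $\sigma(v,v)$ changes the length of the tensor square of a highest weight vector, unless $v$ is trivial. All that we take from the theory of quantum groups is the classification by highest weights and the triangular form of the $R$--matrix.

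Several ingredients are borrowed. The idea of comparing the braiding with the inverse of its adjoint is due to Pinzari and Roberts. Indeed, for categories embedded into the Hilbert spaces, the identity they obtain from induction theory in Cor.\ 5.2 of \cite{PR} is equivalent, by Frobenius reciprocity, to our Prop.\ 4.1. Our proof of that proposition adapts the usual argument for the faithfulness of left inverses, cf.\ \cite{LR}. The reduction of fullness to arrows from the unit is standard, cf.\ Prop.\ 2.11 in \cite{DGNO}, and the action of the braiding on highest weight vectors is well known, cf.\ Sect.\ 2 of \cite{NT}. What we add is the direct derivation of unitarity, and the remark that a single vector then suffices to finish the proof.

Sect.\ 2 fixes the terminology and Sect.\ 3 states the theorem. The categorical half of the proof is in Sect.\ 4 and the quantum group half in Sect.\ 5. In Sect.\ 6 we recover the general criterion of \cite{PR} in terms of $\kappa$, under weaker assumptions, and compare with the case of fusion categories.

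\section{Conjugates and weak braided symmetries}

Tensor $C^*$--categories are taken to be strict, with irreducible tensor unit $\iota$. We write $(v,w)$ for the space of arrows from $v$ to $w$. Throughout, $\rho:{\cal A}\to{\cal M}$ is a tensor $^*$--functor, and $\rho_v$ is the image of the object $v$. We take $\rho$ to be strict. This is no restriction, since ${\cal M}$ may be replaced by the category with the objects of ${\cal A}$ and the arrow spaces $(\rho_v,\rho_w)$.

We assume that ${\cal A}$ has subobjects, direct sums and conjugates. Its objects are then finite direct sums of irreducibles \cite{LR}. A conjugate of $w$ is an object $\overline w$ with arrows $R\in(\iota,\overline w\otimes w)$ and $\overline R\in(\iota,w\otimes\overline w)$ such that
$$(1_w\otimes R^*)\circ(\overline R\otimes1_w)=1_w,\qquad
(1_{\overline w}\otimes\overline R^*)\circ(R\otimes1_{\overline w})=1_{\overline w}.$$
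By the first equation, an arrow $X\in(v\otimes w,z)$ can be recovered from
$$Y:=(X\otimes1_{\overline w})\circ(1_v\otimes\overline R)\in(v,z\otimes\overline w)\eqno(2.1)$$
through the formula
$$X=(1_z\otimes R^*)\circ(Y\otimes1_w).\eqno(2.2)$$
This is Frobenius reciprocity. It also applies in ${\cal M}$ to the object $\rho_w$, with $\rho(R)$ and $\rho(\overline R)$ in place of $R$ and $\overline R$.

Let $\varepsilon(x,y)\in(x\otimes y,y\otimes x)$ be invertible arrows, given for all objects $x$, $y$ of ${\cal M}$. Following \cite{PR}, we call $\varepsilon$ a {\it weak left braided symmetry} if
$$(1_y\otimes T^*)\circ\varepsilon(x,y)=T^*\otimes1_y=(1_y\otimes T^*)\circ{\varepsilon(x,y)^*}^{-1}$$
for all $T\in(\iota,x)$. On taking adjoints, these conditions become
$$\varepsilon(x,y)^*\circ(1_y\otimes T)=T\otimes1_y,\qquad
\varepsilon(x,y)\circ(T\otimes1_y)=1_y\otimes T.\eqno(2.3)$$
We call $\varepsilon$ a {\it weak right braided symmetry} if $\varepsilon_{-1}(x,y):=\varepsilon(y,x)^{-1}$ is a weak left one. In either case ${\cal M}$ is said to be {\it weak half braided}. A braiding in the usual sense, unitary or not, is of both kinds.

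Given invertible arrows $\sigma(v,w)\in(v\otimes w,w\otimes v)$ for all objects $v$, $w$ of ${\cal A}$, the functor $\rho$ is {\it braided} if $\rho(\sigma(v,w))=\varepsilon(\rho_v,\rho_w)$.

\section{The rigidity theorem}

Let $g$ be a complex simple Lie algebra, and let $(\cdot\,,\cdot)$ be the invariant inner product on the real span of its weights for which short roots have square length $2$. We write $\lambda'>\lambda$ if $\lambda'-\lambda$ is a nonzero sum of positive roots. The flip of a tensor product of two Hilbert spaces is denoted by $\Sigma$.

For $\mu>0$, $\mu\neq1$, the category $\text{Rep}(G_\mu)$ consists of the finite dimensional $^*$--representations of the compact form of $U_\mu(g)$ in which the generators $K_i$ are positive. Its braiding is $\sigma=\Sigma\circ{\cal R}$, where ${\cal R}$ is the universal $R$--matrix. On vectors $\xi$, $\zeta$ of weights $\lambda$, $\nu$ one has
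$${\cal R}(\xi\otimes\zeta)=\mu^{\pm(\lambda,\nu)}\,\xi\otimes\zeta+\sum_k\xi_k\otimes\zeta_k,\eqno(3.1)$$
where each $\xi_k$ has weight $>\lambda$, see Theorem 8.3.9 in \cite{CP} or Ch.\ 7 of \cite{Jantzen}. The sign is a matter of convention, and in some conventions it is the weight of the second factor that is raised. Neither choice affects what follows.

In type $A_{d-1}$ we also admit Woronowicz's quantum groups $S_\mu U(d)$ \cite{W} for all real $\mu\neq0$. Here every irreducible is contained in a tensor power of the fundamental representation $u$, which acts on a Hilbert space $H$ with orthonormal basis $\psi_1,\dots,\psi_d$. With respect to the diagonal torus, $\psi_{i_1}\otimes\dots\otimes\psi_{i_n}$ has weight
$$(n_1-n/d,\dots,n_d-n/d)\in{\mathbb R}^d,\eqno(3.2)$$
where $n_i$ counts the occurrences of the index $i$. The inner product is that of ${\mathbb R}^d$, and decreasing an index raises the weight. Each complex number $\omega$ with $\omega^d=\mu$ determines a braiding $\sigma_\omega$ of $\text{Rep}(S_\mu U(d))$, for which $\sigma_\omega(u,u)$ is $\omega/\mu$ times the Jimbo--Woronowicz operator, cf.\ \cite{P}. Explicitly, ${\cal R}^\omega:=\Sigma\circ\sigma_\omega(u,u)$ is given by
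$${\cal R}^\omega(\psi_i\otimes\psi_j)=
\begin{cases}
\omega\,\psi_i\otimes\psi_j, & i<j,\\
\omega\mu^{-1}\,\psi_i\otimes\psi_i, & i=j,\\
\omega\,\psi_i\otimes\psi_j+\omega(\mu^{-1}-\mu)\,\psi_j\otimes\psi_i, & i>j.
\end{cases}\eqno(3.3)$$

From now on $(\text{Rep}(G_\mu),\sigma)$ stands for any of these braided tensor $C^*$--categories with conjugates. In all cases, an irreducible representation has a highest weight $\lambda$, all its other weights being $<\lambda$, and $\lambda$ determines it up to equivalence. See Ch.\ 5 of \cite{Jantzen}, and Ch.\ 8 of \cite{PW} for type $A$ with an arbitrary nonzero parameter. In particular, $\lambda=0$ only for the trivial representation.

We shall prove the following statement, which is Theorem 3.1 of \cite{PR}.
\medskip

\noindent{\bf 3.1. Theorem} {\sl Suppose that $|\mu|\neq1$, and let ${\cal M}$ be a weak half braided tensor $C^*$--category with irreducible tensor unit. Then all braided tensor $^*$--functors $\rho:\text{Rep}(G_\mu)\to{\cal M}$ are full.}

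\section{Non-unitarity as an obstruction to braided extensions}

In this section $\sigma$ is any family of invertible arrows $\sigma(v,w)\in(v\otimes w,w\otimes v)$ of ${\cal A}$, the category $({\cal M},\varepsilon)$ is weak half braided, and $\rho$ is braided.
\medskip

\noindent{\bf 4.1. Proposition} {\sl Let $v$ be an irreducible object of ${\cal A}$ with $(\iota,\rho_v)\neq\{0\}$, and let $w$ be any object of ${\cal A}$. If $\varepsilon$ is a weak left braided symmetry, then $\sigma(v,w)$ is unitary. If it is a weak right one, then $\sigma(w,v)$ is unitary.}\medskip

\noindent{\it Proof} The second assertion is the first one applied to $\sigma_{-1}$ and $\varepsilon_{-1}$. For the first, pick a nonzero $T\in(\iota,\rho_v)$ and set
$$X:=\sigma(v,w)^*\circ\sigma(v,w)-1_{v\otimes w}.$$
Since $\rho$ is a braided $^*$--functor, $(2.3)$ gives $\rho(X)\circ(T\otimes1_{\rho_w})=0$. Hence the arrow $Y$ associated with $X$ by $(2.1)$ satisfies
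$$\rho(Y)\circ T=\big((\rho(X)\circ(T\otimes1_{\rho_w}))\otimes1_{\rho_{\overline w}}\big)\circ\rho(\overline R)=0.$$
As $v$ is irreducible, $Y^*\circ Y=\|Y\|^2\,1_v$, and therefore
$$\|Y\|^2\,T=\rho(Y)^*\circ\rho(Y)\circ T=0.$$
Thus $Y=0$, and $X=0$ by $(2.2)$. So $\sigma(v,w)$ is an invertible isometry.\hfill$\square$
\medskip

\noindent{\bf 4.2. Lemma} {\sl If $(\iota,\rho_v)=\{0\}$ for every irreducible $v\not\simeq\iota$, then $\rho$ is full.}\medskip

\noindent{\it Proof} Given $X\in(\rho_w,\rho_z)$, put $Y:=(X\otimes1_{\rho_{\overline w}})\circ\rho(\overline R)\in(\iota,\rho_{z\otimes\overline w})$. Choose isometries $W_k\in(v_k,z\otimes\overline w)$ with $\sum_kW_k\circ W_k^*=1$, where each $v_k$ is either $\iota$ or an irreducible inequivalent to $\iota$. The arrow $\rho(W_k^*)\circ Y\in(\iota,\rho_{v_k})$ is a scalar in the first case and zero in the second. Hence $Y=\sum_k\rho(W_k)\circ\rho(W_k^*)\circ Y$ is in the image of $\rho$. By $(2.2)$, so is $X$.\hfill$\square$
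\medskip

Taking $w=v$ in Prop.\ 4.1 and applying the lemma, we obtain the following criterion.
\medskip

\noindent{\bf 4.3. Theorem} {\sl If $\sigma(v,v)$ fails to be unitary for every irreducible $v\not\simeq\iota$ of ${\cal A}$, then $\rho$ is full.}

\section{Proof of Theorem 3.1}

It remains to exhibit an eigenvalue of $\sigma(v,v)$ off the unit circle.
\medskip

\noindent{\bf 5.1. Lemma} {\sl Let $v$ be an irreducible representation of $G_\mu$ with highest weight $\lambda$, and let $\xi\neq0$ be a vector of that weight. Then
$$\sigma(v,v)(\xi\otimes\xi)=c\,\xi\otimes\xi,\qquad |c|=|\mu|^{\pm(\lambda,\lambda)}.$$}

\noindent{\it Proof} For the braiding given by the universal $R$--matrix, take $\zeta=\xi$ in $(3.1)$. The sum vanishes because $v$ has no weight $>\lambda$, and $\Sigma$ fixes $\xi\otimes\xi$.

For $\sigma_\omega$ we read off the same triangular form from $(3.3)$. Realize $v$ on a subspace $H_v\subset H^{\otimes n}$ and write $\lambda$ as in $(3.2)$. Since a braiding is multiplicative in each variable, $\Sigma\circ\sigma_\omega(u^{\otimes n},u^{\otimes n})$ is a product of $n^2$ copies of ${\cal R}^\omega$, one acting in each pair of positions $(a,n+b)$, $1\leq a,b\leq n$. Apply this product to $\xi\otimes\xi$ and expand. In each basis tensor occurring in $\xi\otimes\xi$, exactly $\sum_in_i^2$ of these pairs carry equal indices. The diagonal terms of $(3.3)$ therefore contribute $c\,\xi\otimes\xi$, with
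$$c=\omega^{n^2}\mu^{-\sum_in_i^2}.$$
Each use of the off-diagonal term decreases an index in the first $n$ positions, so the remainder involves only weights $>\lambda$ in the first factor $H^{\otimes n}$. By naturality of $\sigma_\omega$ the remainder lies in $H_v\otimes H_v$, hence it is zero. Finally, $|\omega|=|\mu|^{1/d}$ and $(\lambda,\lambda)=\sum_in_i^2-n^2/d$, so $|c|=|\mu|^{-(\lambda,\lambda)}$.\hfill$\square$
\medskip

If $v\not\simeq\iota$, then $\lambda\neq0$ and so $(\lambda,\lambda)>0$. As $|\mu|\neq1$, the lemma shows that $\sigma(v,v)$ is not unitary. Theorem 3.1 now follows from Theorem 4.3.\hfill$\square$

\section{On the invariant $\kappa$ and non-degeneracy}

We return to the setting of Sect.\ 4. Let $v$ be irreducible, and normalize a solution of its conjugate equations by $\|R\|=\|\overline R\|$. The spaces $(\iota,\overline v\otimes v)$ and $(\iota,v\otimes\overline v)$ have dimension one, so there are scalars with
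$$\sigma(v,\overline v)\circ\overline R=\kappa_r(v)R,\qquad
\sigma(\overline v,v)\circ R=\kappa_l(v)\overline R.$$
These are the right and left versions of the invariant $\kappa$ used in \cite{PR}. The next statement contains Cor.\ 5.3 and Theorem 5.4 of that paper. It requires neither an embedding of ${\cal A}$ into the Hilbert spaces nor any multiplicativity of $\sigma$.
\medskip

\noindent{\bf 6.1. Corollary} {\sl If $v$ is irreducible and $(\iota,\rho_v)\neq\{0\}$, then $|\kappa_l(v)|=|\kappa_r(v)|=1$. Hence $\rho$ is full provided that, for every irreducible $v\not\simeq\iota$, at least one of $\kappa_l(v)$, $\kappa_r(v)$ is not a phase.}\medskip

\noindent{\it Proof} Let $T\in(\iota,\rho_v)$ be nonzero. Then $T':=(1_{\rho_{\overline v}}\otimes T^*)\circ\rho(R)\in(\iota,\rho_{\overline v})$ is nonzero too, because $\rho(\overline R^*)\circ(1_{\rho_v}\otimes T')=T^*$. Prop.\ 4.1, applied to $v$ and to $\overline v$, shows that $\sigma(v,\overline v)$ and $\sigma(\overline v,v)$ are both unitary. Taking norms in the defining equations gives the first assertion, and Lemma 4.2 gives the second.\hfill$\square$
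\medskip

\noindent{\it Remark} For weak half braided targets, non-unitarity cannot be replaced by non-degeneracy in the sense of \cite{DMNO}. Let ${\cal A}$ be the category of finite dimensional Hilbert spaces graded by ${\mathbb Z}_2\times{\mathbb Z}_2$, with the unitary braiding
$$\sigma(\xi\otimes\zeta)=(-1)^{ab'}\,\zeta\otimes\xi$$
for $\xi$ of degree $(a,b)$ and $\zeta$ of degree $(a',b')$. The double braiding is $(-1)^{ab'+a'b}$, so ${\cal A}$ is non-degenerate. Let ${\cal M}$ have the same objects, its arrows being the linear maps that preserve the first component of the degree. An arrow from $\iota$ has its range in the part where $a=0$, so $(2.3)$ holds and $\sigma$ is a weak left braided symmetry of ${\cal M}$. The inclusion ${\cal A}\to{\cal M}$ is braided but not full, since the line of degree $(0,1)$ becomes equivalent to $\iota$.

\end{document}
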